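\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\title[One derivative beyond the exponent $1/2$]{Isometric embeddings in $\R^3$ with one derivative beyond the H\"older exponent $\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isometric embeddings of surfaces in $\R^3$, measuring H\"older regularity on a single partial derivative. For polar caps we show that the boundary rigidity found by De Lellis and Inauen depends only on the derivative along the parallels. For this derivative the exponent $\frac12$ is the exact threshold in codimension one, with flexibility at the endpoint. In the interior the same exponent is not a threshold: the Nash--Kuiper theorem holds with one partial derivative of class $C^\alpha$ for some $\alpha>\frac12$. In particular the round sphere has nonconvex isometric embeddings with this regularity.
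\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the role of the H\"older exponent $\frac12$ for isometric embeddings of surfaces in $\R^3$. We write $e$ for the Euclidean metric, so that a $C^1$ map $v$ on a Riemannian surface $(\Sigma,g)$ is isometric when $v^\sharp e=g$.

De Lellis and Inauen \cite{DI} discovered a boundary identity which holds for $C^{1,\alpha}$ isometric immersions when $\alpha>\frac12$ and which can fail, in codimension $12$, when $\alpha<\frac12$. They conjectured that $\frac12$ is also critical in codimension one, both for this identity and for the convexity of positively curved surfaces. We observe that their identity involves the regularity of only one partial derivative, and we answer the two questions for that derivative. The answers are different: $\frac12$ is critical for the boundary identity, but it is not critical for convexity.

For $a\in\,]-1,1[$ let $\Sigma_a=\mathbb S^2\cap\{x_3\ge a\}$, with the round metric, and let $\partial_\theta$ be the generator of the rotations about the $x_3$ axis.

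\begin{definition}
$\mathcal I_k(\Sigma_a)$ is the set of $C^1$ isometric immersions $v:\Sigma_a\to\R^{2+k}$ such that $v(x_1,x_2,a)=(x_1,x_2,0,\dots,0)$ on $\partial\Sigma_a$. Along $\partial\Sigma_a$ we let $Y$ be the image under $dv$ of the interior unit normal, and we set $Z=-(1-a^2)^{-1/2}(x_1,x_2,0,\dots,0)$.
\end{definition}

\begin{theorem}\label{t:cap}
Let $-1<a<1$.
\begin{itemize}
\item[(a)] If $k\geq 1$, $v\in\mathcal I_k(\Sigma_a)$ and $\partial_\theta v\in C^\alpha(\Sigma_a)$ for some $\alpha>\frac12$, then $\langle Y,Z\rangle=a$.
\item[(b)] There is an embedding $v\in\mathcal I_1(\Sigma_a)$, of class $C^{1,\beta}$ for some $\beta>0$, such that $\partial_\theta v\in C^{1/2}(\Sigma_a)$ and $\langle Y,Z\rangle>a$.
\end{itemize}
\end{theorem}

Here the H\"older continuity of $\partial_\theta v$ is meant in both variables. The endpoint in (b) is reached because away from the boundary one can do strictly better than $\frac12$. This is our main result. We set $\T=\R/2\pi\Z$.

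\begin{theorem}\label{t:NK}
For every $\alpha\in\,]0,1[$ there is $\beta>0$ with the following property. Let $g$ be a smooth metric on $\Sigma=[0,1]\times\T$, with coordinates $(x,y)$. Then every smooth short embedding of $(\Sigma,g)$ in $\R^3$ is a uniform limit of isometric embeddings $v\in C^{1,\beta}(\Sigma,\R^3)$ such that
\[
\partial_yv\in C^{\frac12+\beta}(\Sigma)\qquad\text{and}\qquad\sup_x\|v(x,\cdot)\|_{C^{1,\alpha}(\T)}<\infty .
\]
\end{theorem}

The same construction gives the following.

\begin{corollary}\label{c:sphere}
There are $\beta>0$ and an isometric embedding $v\in C^{1,\beta}(\mathbb S^2,\R^3)$ of the round sphere such that $\partial_\theta v\in C^{\frac12+\beta}(\mathbb S^2)$ and $v(\mathbb S^2)$ does not bound a convex body.
\end{corollary}

We now compare these statements with earlier work, which deals with the full gradient. The theorem of Nash and Kuiper \cite{Nash,Kuiper} was extended to $C^{1,\alpha}$ surfaces in $\R^3$ for $\alpha<\frac17$ in \cite{CDS}, following Borisov, for $\alpha<\frac15$ in \cite{DIS}, and for $\alpha<\frac13$ in \cite{CHI2}; see also \cite{CHI1,In,IL}. Positively curved $C^{1,\alpha}$ surfaces are convex when $\alpha>\frac23$, cf.\ \cite{Bor,CDS}, and the value $\frac12$ was proposed as the threshold by Gromov \cite{Gromov}. Theorem \ref{t:cap}(a) was proved in \cite{DI} for $v\in C^{1,\alpha}$. Maps violating the boundary identity were constructed for all $\alpha<\frac12$ in $\R^{14}$ in \cite{DI}, and in $\R^8$, near the boundary curve, in \cite{CI}. In $\R^3$ they were obtained in the class $C^1$ in \cite{HW}, and for $\alpha<\frac15$ they can be derived from \cite{CS}, as noted in \cite{DI}.

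Theorem \ref{t:cap}(b) is thus Conjecture 1 of \cite{DI}, endpoint included, for the one derivative on which the obstruction depends. Corollary \ref{c:sphere} shows that the corresponding version of the convexity conjecture \cite[Conjecture 2(a)]{DI} is false. Any proof of that conjecture must therefore use both partial derivatives, unlike the proof of the boundary identity. We stress that we do not settle the conjectures as they are stated in \cite{DI}: the other derivative of our maps has only the H\"older exponent $\beta$, which is very small.

The following heuristic explains what has to be overcome. Suppose that the curves $\{x=\mathrm{const}\}$ have curvature $K$. A corrugation in the variable $x$, of height $h$ and slope $s$, produces an error $Kh$ in the $dy^2$ component of the metric. Correcting it makes $\partial_yv$ oscillate by $(Kh)^{1/2}$ over distances $h/s$. The $C^{1/2}$ seminorm of this oscillation is $(Ks)^{1/2}$, whatever $h$ is. To pass $\frac12$, the product $Ks$ must decrease along the iteration, whereas the usual corrugations keep at best $Ks^2$ constant. Our main tool, Proposition \ref{p:block}, reduces $s$ by an \emph{arbitrary} factor while multiplying $K$ by an \emph{absolute} constant. It superposes many waves with frequencies of order $(\mu^2,\mu)$. These move the metric error to the places where the curves are almost straight, and there it can be removed cheaply.

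The remaining ingredients are adapted from the literature. We use an iteration for the amplitudes which goes back to K\"all\'en \cite{Kallen}, and the repeated integration by parts of Cao, Hirsch and Inauen \cite{CHI2}. As Inauen and Lewicka do in \cite{IL}, we first solve a von K\'arm\'an system in which the second fundamental form is a coefficient and then transfer the solution to the surface. The use of a rotationally symmetric short map follows \cite{DI}.

\section{Rigidity: Proof of Theorem \ref{t:cap}(a)}

We compute $\langle Y,Z\rangle-a$ exactly, by a quadratic identity in the spirit of the commutator estimate of \cite{CDS}. Let $r$ be the distance from $\partial\Sigma_a$. The metric is $dr^2+G(r)^2d\theta^2$, with $G(0)=\sqrt{1-a^2}$ and $G'(0)=-a$. Set $c(\theta)=v(0,\theta)$, so that $c''=G(0)Z$.

\begin{lemma}\label{l:defect}
For every $v\in\mathcal I_k(\Sigma_a)$ and every $\varphi\in C^1(\T)$,
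\[
\int\varphi\,\big(\langle Y,Z\rangle-a\big)\,d\theta=\lim_{r\downarrow0}\frac1{2rG(0)}\int\varphi\,|\partial_\theta v(r,\theta)-\partial_\theta v(0,\theta)|^2\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $w=v(r,\cdot)-c$. Since $v$ is isometric, $G(r)^2-G(0)^2=2\langle w',c'\rangle+|w'|^2$. Integrating by parts,
\[
\int\varphi\langle w,c''\rangle=\frac12\int\varphi\,\big(G(0)^2-G(r)^2+|w'|^2\big)-\int\varphi'\langle w,c'\rangle .
\]
Divide by $r$. As $r\downarrow0$, $w/r$ converges uniformly to $Y$, which is orthogonal to $c'$. The formula follows.
\end{proof}

If $\partial_\theta v\in C^\alpha$, the expression under the limit is $O(r^{2\alpha-1})$. This proves Theorem \ref{t:cap}(a).

\section{Flexibility: Proofs of Theorem \ref{t:cap}(b), Theorem \ref{t:NK} and Corollary \ref{c:sphere}}

The three statements follow from one theorem with weights, whose proof occupies the rest of the paper. From now on
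\[
\Omega=\,]0,1[\,\times\T,\qquad d(x)=x(1-x),\qquad\delta(x)=x^p(1-x)^{p'}\quad\text{with }p,p'\in\{0,1,2\}.
\]
For $f$ on $\Omega$, let $[f]^*_\alpha$ be the least constant $C$ such that
\[
|f(P)-f(P')|\le C\delta(x)^{1/2}\big(|P-P'|/d(x)\big)^\alpha
\]
for all $P=(x,y)$ and $P'=(x',y')$ with $|x-x'|\le d(x)/2$. We define $[f]^*_{\alpha,y}$ in the same way, using only pairs with $x=x'$.

\begin{theorem}\label{t:main}
For every $\alpha\in\,]0,1[$ there are $\beta\in\,]0,\frac12[$ and $\sigma_0>0$, and for every $\gamma>1$ there are then $t_0,\bar C>0$, with the following property. Let $0<t\le t_0$, let $g$ be a smooth metric on $\Omega$, and let $u\in C^\infty(\Omega,\R^3)$ satisfy
\begin{gather}
\gamma^{-1}\Id\le u^\sharp e\le\gamma\,\Id,\qquad|g-u^\sharp e-t\delta\,\Id|\le\sigma_0t\delta,\label{e:hyp1}\\
\sup_\Omega\ d^{\,i}\big(\delta^{-1}|\nabla^i(g-u^\sharp e)|+\delta^{-1/2}|\nabla^{i+1}u|\big)<\infty\qquad\text{for every }i\ge1.\label{e:hyp2}
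\end{gather}
Then for every $\varepsilon>0$ there is $v\in C^1(\Omega,\R^3)$ with $v^\sharp e=g$ and
\begin{gather}
|v-u|\le\varepsilon d,\qquad|\nabla(v-u)|\le\bar C(t\delta)^{1/2},\label{e:con1}\\
[\nabla(v-u)]^*_\beta+[\partial_y(v-u)]^*_{\frac12+\beta}+[\partial_y(v-u)]^*_{\alpha,y}<\infty.\label{e:con2}
\end{gather}
\end{theorem}

We will use the following remark. Suppose that $|f|\le C\delta^{1/2}$, that $[f]^*_{\alpha_1}<\infty$, and that $\delta^{1/2}\le d^{\alpha_0}$ with $0<\alpha_0\le\alpha_1$. Then $f$, extended by zero, belongs to $C^{\alpha_0}(\bar\Omega)$. Indeed, one uses the seminorm when $|P-P'|\le\frac12\max\{d(x),d(x')\}$, and the pointwise bound otherwise.

\begin{proof}[Proof of Theorem \ref{t:cap}(b) and of Corollary \ref{c:sphere}]
Fix $0<\psi_0<\psi_1<\pi$ and set $l=\psi_1-\psi_0$. We identify $\bar\Omega$ with a zone of $\mathbb S^2$, the colatitude being $\psi=\psi_0+lx$ and the longitude $\theta=y$. For small $t$ let $u_t=(f(x)\cos y,f(x)\sin y,\zeta(x))$, where
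\[
f=(\sin^2\psi-t\delta)^{1/2},\qquad\zeta'=-(l^2-t\delta-f'^2)^{1/2},\qquad\zeta(0)=\cos\psi_0 .
\]
Then $g-u_t^\sharp e=t\delta\,\Id$, and $u_t$ converges in $C^\infty(\bar\Omega)$ to the standard embedding as $t\downarrow0$. Since $\delta^{1/2}\ge d$, condition \eqref{e:hyp2} holds. Let $v$ be given by Theorem \ref{t:main}.

For the cap take $\cos\psi_1=a$, $\psi_0=\psi_1/2$ and $\delta=x^2(1-x)$. At $x=0$ the maps $v$ and $u_t$ agree to first order with the standard embedding, which we use to extend $v$ to $\Sigma_a$. Since $\delta\le d$, the remark gives $v\in C^{1,\beta}$ and $\partial_\theta v\in C^{1/2}$. For small $t$ the map $v$ is $C^1$ close to the standard embedding, hence it is an embedding. After a vertical translation it belongs to $\mathcal I_1(\Sigma_a)$. At $x=1$ we have $\nabla v=\nabla u_t$, and therefore
\[
\langle Y,Z\rangle=\frac{f'(1)}l=a+\frac t{2l\sqrt{1-a^2}}>a .
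\]

For the sphere take $\psi_0=\frac\pi4$, $\psi_1=\frac{3\pi}4$ and $\delta=d^2$. Attach the two standard caps, translating the lower one vertically. As before we get an embedding $v\in C^{1,\beta}$, and now the remark gives $\partial_\theta v\in C^{\frac12+\beta}$. By Pogorelov's theorem \cite{Pog}, isometric closed convex surfaces are congruent. So if $v(\mathbb S^2)$ bounded a convex body, $v$ would send antipodal points to points at distance $2$. However, $u_t$ maps the equator to a circle of radius $(1-t/16)^{1/2}<1$. This is a contradiction when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NK}]
After a slight contraction the given embedding is strictly short. Extend it, together with $g$, to a slightly longer cylinder. Changing $x$ affinely, we may assume that both are smooth on $\bar\Omega$ and that $\Sigma$ is a compact subcylinder of $\Omega$. Take $\delta=1$.

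For small $t$ the embedding is strictly short for $g-t\,\Id$. By the Nash--Kuiper theorem it is a uniform limit of $C^1$ embeddings inducing $g-t\,\Id$. Smoothing one of them, we obtain an embedding $u\in C^\infty(\bar\Omega,\R^3)$ satisfying \eqref{e:hyp1} and \eqref{e:hyp2}, with $\gamma$ independent of $t$. Theorem \ref{t:main} gives an isometric map $v$ with the required regularity on $\Sigma$.

If $\bar Ct^{1/2}\le\frac14\gamma^{-1/2}$, then by \eqref{e:con1} there is $r>0$, depending only on $u$, such that $v(P)\ne v(P')$ whenever $0<|P-P'|\le r$. Since $u$ is an embedding, $v$ also separates all other pairs when $\varepsilon$ is small.
\end{proof}

\section{Towards a Proof of Theorem \ref{t:main}: The Iteration Stage}

Let $\xi(x)=\log_2\frac x{1-x}$, and for $j\in\Z$ set
\[
\Omega_j=\{|\xi-j|\le1\},\qquad d_j=2^{-|j|},\qquad\delta_j=\max_{\Omega_j}\delta .
\]
On $\Omega_j$ the function $d$ is comparable to $d_j$, and $\delta_j/16\le\delta\le\delta_j$. Moreover $\delta_{j\pm1}\le4\delta_j$.

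Fix $\rho_*,\chi_*,\omega_*\in C^\infty_c(]-1,1[)$ with values in $[0,1]$ such that $\sum_j\rho_*^2(\cdot-j)=1$, $\chi_*=1$ on $[-\frac12,\frac12]$, and $\omega_*=1$ on the support of $\chi_*$. Set $\rho_j=\rho_*(\xi-j)$, and define $\chi_j$ and $\omega_j$ in the same way.

A \emph{scale} is a triple $S=(s_1,s_2,h)$ of positive numbers with $h\le\min\{s_1,s_2\}$ and $s_2/h\in\N$. On $\Omega_j$ it determines a height and two lengths,
\[
h_j=h\,\delta_j^{1/2}d_j,\qquad\ell_1=hd_j/s_1,\qquad\ell_2=hd_j/s_2,
\]
and the normalized coordinates $(\hat x,\hat y)=(x/\ell_1,y/\ell_2)$. We normalize displacements $z$, one-forms $W$, Hessians and second fundamental forms $M$, and metric errors $D$ by
\begin{equation}\label{e:units}
\hat z=\frac z{h_j},\qquad\hat W_i=\frac{\ell_iW_i}{h_j^2},\qquad\hat M_{ik}=\frac{\ell_i\ell_kM_{ik}}{h_j},\qquad\hat D_{ik}=\frac{\ell_i\ell_kD_{ik}}{h_j^2}=\frac{D_{ik}}{s_is_k\delta_j}.
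\end{equation}
For any of these fields, $\|\cdot\|_i$ denotes the supremum, over all $j$ and over $\Omega_j$, of its normalized components and of their derivatives in $(\hat x,\hat y)$ up to order $i$. The normalizations of neighbouring layers differ by bounded factors. The cutoffs and $\delta/\delta_j$ have bounded normalized derivatives of every order.

Fix $m=40$ and let $\lambda$ be a large integer. A smooth map $u:\Omega\to\R^3$, with error $D=g-u^\sharp e$, is \emph{adapted} to $S$ if
\begin{equation}\label{e:adapted}
\|\nabla^2u\|_m\le1,\qquad\|D_{12}\|_m\le\lambda^{-7},\qquad\|D_{22}-\lambda^{-6}s_2^2\delta\|_m\le\lambda^{-7},
\end{equation}
and the normalized derivatives of $D_{11}$ of orders $1,\dots,m$ are bounded by $1$.

\begin{proposition}\label{p:stage}
There is an absolute constant $C_1\in\N$ with the following property. For every $\eta\in\,]0,1[$, every integer $\lambda\ge\lambda_0(\eta)$ and every $\gamma>1$ there are $s_0,C>0$ such that the following holds. Let $u$ be adapted to a scale $S=(s_1,s_2,h)$ with $s_1,s_2\le s_0$. Assume that $\gamma^{-1}\Id\le u^\sharp e\le\gamma\,\Id$ and that, for some $\varrho>0$,
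\begin{equation}\label{e:range}
(\varrho+\eta)s_1^2\delta\le D_{11}\le2s_1^2\delta .
\end{equation}
Let $\vartheta\in[\eta^{1/2},1]$, let $\mathcal J$ be the set of even or of odd integers, and set $\chi=\sum_{j\in\mathcal J}\chi_j$. Then there is a map $u'$ adapted to
\[
S'=(s_1',s_2',h')=(\vartheta s_1,\ C_1\lambda^{-13}s_2,\ \lambda^{-26}h)
\]
such that $\|u'-u\|_2\le C$ in the scale $S$, and $D'=g-u'^\sharp e$ satisfies
\begin{equation}\label{e:newerror}
\big|D'_{11}-(1-\chi^2)D_{11}-\chi^2\varrho s_1^2\delta\big|\le\eta s_1^2\delta .
\end{equation}
\end{proposition}

The essential point is that $C_1$ does not depend on $\eta$.

\section{Proof of Proposition \ref{p:stage}: The Periodic Building Block}

For a field $M$ of symmetric $2\times2$ matrices, a function $z$ and a one-form $W$, set
\[
\Q_M(z,W)=\nabla z\otimes\nabla z+2\sym\nabla W-2zM .
\]
To leading order, this is the change of the metric of a surface with second fundamental form $M$ under a normal displacement $z$ and a tangential displacement $W$. The expression is invariant under the normalization \eqref{e:units}. Expanding both sides, one checks that
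\begin{equation}\label{e:comp}
\Q_M(z+\zeta,W+V-\zeta\nabla z)=\Q_M(z,W)+\Q_{M+\nabla^2z}(\zeta,V).
\end{equation}

\begin{proposition}\label{p:block}
There are absolute constants $c_0,C_0>0$ with the following property. For every $\eta\in\,]0,1[$ there are $z,W,E$, depending smoothly on $(x,y)\in\T^2$ and on parameters $(\kappa,q,\omega)\in[-2,2]\times[0,2]\times[0,1]$, such that
\[
|\partial_y^2z|\le C_0,\qquad|E|\le\eta,
\]
and, whenever $\omega=1$ or $q=0$,
\begin{equation}\label{e:cell}
\Q_{\diag(0,\kappa)}(z,W)=\diag(q^2-E,\ c_0\omega^2).
\end{equation}
Moreover $z$, $W$ and $E$ vanish when $q=\omega=0$.
\end{proposition}

In this section $\av f$ is the average of $f$ in $y$, and $\partial_y^{-1}f$ is the primitive of $f-\av f$ with zero average.

\subsection{The first wave}
Choose smooth $\pi$-periodic functions $\phi_1,\phi_2$ of $y$, with zero average, such that $\phi_1$ is even, $\phi_2$ is odd, $\av\phi_1'^2=\av\phi_2'^2$, and $\phi_1''=-1$, $\phi_2''=0$ on $[-1,1]$. Set
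\[
z_0=\kappa\phi_1+(5-\kappa^2)^{1/2}\phi_2,\qquad W_{(\omega)}=\Big(0,\ \tfrac12\partial_y^{-1}\big(2\omega\kappa z_0-\omega^2z_0'^2\big)\Big).
\]
The number $c_0:=\av z_0'^2=5\av\phi_1'^2$ does not depend on $\kappa$. We have
\begin{equation}\label{e:first}
\Q_{\diag(0,\kappa)}(\omega z_0,W_{(\omega)})=\diag(0,c_0\omega^2),\qquad\kappa+z_0''=0\ \text{ on }[-1,1]+\pi\Z .
\end{equation}

Call a function on $\T^2$ \emph{symmetric} if it is invariant under $(x,y)\mapsto(-x,y+\pi)$. A triple $(z,W,E)$, smooth in $(\kappa,q,x,y)$, is \emph{admissible} if
\begin{itemize}
\item it satisfies \eqref{e:cell} with $\omega=1$, and $z$ and $E$ are symmetric;
\item it equals $(z_0,W_{(1)},0)$ when $q=0$;
\item $\av(z_0'\,\partial_yz)>0$ for all $\kappa,q,x$.
\end{itemize}
Its \emph{curvature} is $k=\kappa+\partial_y^2z$. The triple $(z_0,W_{(1)},q^2)$ is admissible.

It suffices to find an admissible triple with $|E|\le\eta$ and with $|k|$ bounded by an absolute constant. Indeed, by \eqref{e:first}, the triple $(z+(\omega-1)z_0,\,W+W_{(\omega)}-W_{(1)},\,E)$ then satisfies Proposition \ref{p:block}.

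\subsection{Adding one oscillation}

\begin{lemma}\label{l:wave}
Let $(z,W,E)$ be admissible, with curvature $k$, and let $J$ be an interval of length $\pi$. Let $B$ and $\tau>0$ be smooth symmetric functions of $(\kappa,q,x,y)$. Assume that $B$ vanishes for $q=0$ and for $y$ near $\partial J$. Then for every $\varepsilon>0$ there are an admissible triple $(z',W',E')$, with curvature $k'$, and a function $\varsigma$ with values in $[-1,1]$, such that $|k'-k^*|+|E'-E^*|\le\varepsilon$, where
\begin{equation}\label{e:move}
k^*=k-\tau^2B\varsigma,\qquad E^*=E-\tfrac12B^2+2\tau^{-2}kB\varsigma .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y_0\in J$ and a large integer $\mu$. For $y\in J$ set
\[
t=\mu^2x+\mu\int_{y_0}^y\tau\,dy,\qquad\zeta_0=\mu^{-2}B\sin t,\qquad\varsigma=\sin t,
\]
and extend $\zeta_0$ and $\varsigma$ to symmetric functions on $\T^2$. By symmetry it is enough to estimate on $\T\times J$.

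Suppose that $F$ is compactly supported in $y\in J$ and is bounded in every $C^i$, uniformly in $\mu$. Let $n\in\{\pm1,\pm2\}$. Since $\partial_yt=\mu\tau$, repeated integration by parts shows that $\int_JFe^{int}dy$ decays faster than any power of $\mu$, together with all its derivatives. It also shows that, up to an error which is smaller in $C^2$ than any prescribed power of $\mu$,
\begin{equation}\label{e:ibp}
\partial_y^{-1}(Fe^{int})=\frac{F+O(\mu^{-1})}{in\mu\tau}\,e^{int}.
\end{equation}
Here the term $O(\mu^{-1})$ is supported where $F$ is, and the bound holds in every $C^i$.

We add to $z$ the function $\zeta=\zeta_0+pz_0$, with $p=p(\kappa,q,x)$ to be chosen. Set
\[
F=\nabla\zeta\otimes\nabla\zeta-2\zeta\big(\diag(0,\kappa)+\nabla^2z\big).
\]
Since $-\av(z_0k)=\av(z_0'\partial_yz)$, we find
\[
\av F_{22}=c_0p^2+2p\,\av\big(z_0'\partial_yz+z_0'\partial_y\zeta_0\big)+\av\big((\partial_y\zeta_0)^2-2k\zeta_0\big).
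\]
The coefficient of $p$ converges in every $C^i$ to a positive function, and the last term is $O(\mu^{-2})$ in every $C^i$. So the equation $\av F_{22}=0$ has a smooth small root $p$, which is $O(\mu^{-2})$ in every $C^i$. This root is even in $x$ and vanishes for $q=0$. Thus $\zeta$ is symmetric.

The entry $F_{12}$ changes sign under the symmetry, so its integral over $\T^2$ vanishes. Hence $\av F_{12}$ has a periodic primitive $b(x)$ with zero mean. Define
\[
V_2=-\tfrac12\partial_y^{-1}F_{22}-b,\qquad V_1=-\partial_y^{-1}(F_{12}+\partial_xV_2).
\]
Then $F+2\sym\nabla V=\diag(G,0)$, with the symmetric function
\[
G=F_{11}-2\partial_x\partial_y^{-1}F_{12}+\partial_x^2\partial_y^{-2}F_{22}.
\]
By \eqref{e:comp}, and because $\partial_y\zeta=O(\mu^{-1})$, the triple $(z+\zeta,\,W+V-\zeta\nabla z,\,E-G)$ is admissible for large $\mu$. Its curvature is $k-\tau^2B\sin t+O(\mu^{-1})$.

It remains to compute $G$. We have
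\begin{align*}
F_{11}&=B^2\cos^2t+O(\mu^{-1}),\\
F_{12}&=\mu^{-1}\tau B^2\cos^2t+O(\mu^{-2}),\\
F_{22}&=\mu^{-2}\big(\tau^2B^2\cos^2t-2kB\sin t\big)-2pz_0k+O(\mu^{-3}).
\end{align*}
Each remainder is a trigonometric polynomial in $t$ of degree at most two, whose coefficients obey the stated bound in every $C^i$. For $n\neq0$ the coefficient of $e^{int}$ is supported in the support of $B$.

The terms which do not contain $t$ contribute $\frac12B^2+O(\mu^{-1})$ to $G$. On the other terms, by \eqref{e:ibp}, the operator $\partial_x\partial_y^{-1}$ acts to leading order as multiplication by $\mu/\tau$. The three terms containing $\cos2t$ therefore appear with weights $1,-2,1$ and cancel. We are left with
\[
G=\tfrac12B^2-2\tau^{-2}kB\sin t+O(\mu^{-1}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:block}}
Let $K=\sup|\kappa+z_0''|+4$, an absolute constant, and let $\eta'=\eta/(10(K+2)^2)$. We apply Lemma \ref{l:wave} a total of $n+2$ times, where $n$ depends only on $\eta$ and is fixed in Step 2. The tolerances $\varepsilon$ are chosen so that their sum is at most
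\[
\varepsilon_0=\frac{\eta'}{8n^2(K+2)}.
\]
Fix a smooth $\phi:\R\to[0,1]$ with $\phi=0$ on $]-\infty,\frac12]$ and $\phi=1$ on $[1,\infty[$.

\smallskip
\emph{Step 1: removing the error on a strip.} Let $\phi_3(y)\in[0,1]$ be smooth, $\pi$-periodic, supported in $[-1,1]+\pi\Z$, and equal to $1$ on $U=[-\frac12,\frac12]+\pi\Z$. Apply the lemma to $(z_0,W_{(1)},q^2)$ with $J=[-\frac\pi2,\frac\pi2]$, $\tau=1$ and $B=\sqrt2\,q\phi_3$. By \eqref{e:first} we have $kB=0$, so $E^*=q^2(1-\phi_3^2)$. The new triple has $|k|\le K$ and $E\le5$.

From now on $J=[0,\pi]$. In Step 2 we will have $B=0$ for $y\in U$, and $E^*\geq0$ wherever $B\ne0$. Hence, until the end of Step 2,
\begin{equation}\label{e:strip}
E\ge-\varepsilon_0\quad\text{everywhere},\qquad|E|\le\varepsilon_0\quad\text{for }y\in U .
\end{equation}

\smallskip
\emph{Step 2: making $E|k|$ small while $k$ stays bounded.} For $i=0,\dots,n$ set
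\[
K_i=K+1+\frac in,\qquad\Psi_i(k,E)=\frac{E|k|}{(K_i-|k|)^2}.
\]
We claim that, for an absolute constant $c>0$, after $i$ further applications of the lemma
\begin{equation}\label{e:induction}
|k|\le K_i-\frac1{2n},\qquad\Psi_i(k,E)\le\max\Big\{5K\big(1-cn^{-1/2}\big)^i,\ \eta'\Big\}+\frac{i\eta'}n .
\end{equation}
This is true for $i=0$. Assume it for some $i<n$, and write
\[
w=|k|,\qquad\Delta=K_i-w,\qquad f(w)=\frac{(K_i-w)^2}w,\qquad\Psi=\Psi_i(k,E).
\]
The function $f$ is convex and decreasing on $]0,K_i[$, and
\begin{equation}\label{e:logder}
\frac{K_i}{w\Delta}\le\frac{|f'(w)|}{f(w)}=\frac{K_i+w}{w\Delta}\le\frac{2K_i}{w\Delta}.
\end{equation}
On the open set $\{\Psi>0\}$ we have $k\ne0$ and $E=\Psi f(w)>0$. There we define the smooth functions
\[
A=\phi(\Psi/\eta')\,\frac{w\Delta}{8K_i},\qquad\tau^{-4}=\frac{\Psi|f'(w)|}{2w},\qquad B=\tau^{-2}A .
\]
Extend $B$ by zero. Where $\Psi<\eta'/2$, modify $\tau$ by means of a cutoff in $\Psi$, so that it becomes smooth and positive everywhere. For $y\in U$ we have $\Psi\le4n^2(K+2)\varepsilon_0=\eta'/2$, and for $q=0$ we have $\Psi=0$. So $B$ vanishes in both cases, and Lemma \ref{l:wave} applies.

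Where $B=0$ we have $(k^*,E^*)=(k,E)$. Elsewhere $k^*=k-A\varsigma$ has the sign of $k$, and $w^*=|k^*|$ satisfies $|w^*-w|\le\frac18\min\{w,\Delta\}$. Our choice of $\tau$ turns \eqref{e:move} into
\[
E^*=\Psi\Big(f(w)+f'(w)(w^*-w)-\frac{A^2|f'(w)|}{4w}\Big).
\]
The upper bound in \eqref{e:logder} gives $E^*\ge E/2>0$. By convexity, the sum of the first two terms in the bracket is at most $f(w^*)$. Using $f(w^*)\le2f(w)$ and the lower bound in \eqref{e:logder}, we obtain
\[
\Psi_i(k^*,E^*)\le\Psi\Big(1-\phi(\Psi/\eta')^2\frac{\Delta}{512K_i}\Big).
\]
Moreover $K_i-w^*\le2\Delta$, so that
\[
\Psi_{i+1}(k^*,E^*)\le\Big(1+\frac1{2n\Delta}\Big)^{-2}\Psi_i(k^*,E^*).
\]
Suppose that $\Psi\ge\eta'$. The first inequality gains a factor $1-cn^{-1/2}$ if $\Delta\ge n^{-1/2}$, and the second one does if $\Delta\le n^{-1/2}$. Thus at every point
\[
|k^*|<K_i,\qquad\Psi_{i+1}(k^*,E^*)\le\max\big\{(1-cn^{-1/2})\Psi,\ \eta'\big\}.
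\]
The function $\Psi_{i+1}$ is uniformly continuous on bounded subsets of $\{|k|\le K_{i+1}-\frac1{2n}\}$. So \eqref{e:induction} holds for $i+1$ if the tolerance is small enough.

Now fix $n$ such that $5Ke^{-c\sqrt n}\le\eta'$. At the end of this step
\[
|k|\le K+2,\qquad E|k|\le2(K+2)^2\eta' .
\]

\smallskip
\emph{Step 3: removing the error.} Apply the lemma once more, with $B=(2E)^{1/2}\phi(E/\eta')$ and $\tau^{-2}=(2E)^{1/2}$ on $\{E\ge\eta'/2\}$, extended as before. By \eqref{e:strip}, $B=0$ for $y\in U$. Writing $\phi=\phi(E/\eta')$, we get
\[
k^*=k-\phi\varsigma,\qquad E^*=(1-\phi^2)E+4\phi\,kE\varsigma .
\]
The final triple therefore has $|k|\le K+4$ and $|E|\le2\eta'+8(K+2)^2\eta'\le\eta$. \qed

\section{Proof of Proposition \ref{p:stage}: Setup}

We fix $C_1\in\N$ with $C_1^2\ge4C_0+2$, and we fix the building block of Proposition \ref{p:block} with $\eta/32$ in place of $\eta$. Unless we say otherwise, all fields are normalized in the scale $S$, and implicit constants depend only on $\eta$ and on the number of derivatives. We write $F=O(A;\Lambda)$ if $\|F\|_i\le C_iA\Lambda^i$ for all $i\ge0$.

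The normalized derivatives of the scale $S'$, which we call the \emph{new derivatives}, are
\begin{equation}\label{e:newder}
\vartheta^{-1}\lambda^{-26}\partial_{\hat x}\qquad\text{and}\qquad C_1^{-1}\lambda^{-13}\partial_{\hat y}.
\end{equation}
A metric error is \emph{negligible} if its components, normalized in the scale $S$, are $O(\lambda^{-40})$ together with their new derivatives up to order $m$.

Let $s=\max\{s_1,s_2\}$. We write $O_*(s)$ for a term whose normalized derivatives up to order $m$ are bounded by $C(\eta,\lambda,\gamma)s$. Since $s_0$ is chosen last, such terms are as small as we wish.

\subsection{Mollification}
Let $N$ be the unit normal of $u$ and let $M=\langle\nabla^2u,N\rangle$. Since $h_j/\ell_i\le s$, the normalized gradients of $\partial_xu$, $\partial_yu$ and $N$ are $O_*(s)$. Hence $\|M\|_0\le1$ and $\|M\|_m\le2$.

Fix a smooth kernel supported in the unit ball, with integral one and with vanishing moments of orders $1,\dots,m+1$. Let $\varphi_j$ be this kernel at length $1/\lambda$ in the normalized coordinates of $\Omega_j$. The operator $\mathcal Sf=\sum_j\rho_j^2\,(f*\varphi_j)$ satisfies
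\[
\mathcal Sf=O(\|f\|_0;\lambda),\qquad\|f-\mathcal Sf\|_i\le C\lambda^{i-m}\|f\|_m\quad\text{for }i\le m .
\]
With $D_0=\diag(0,\lambda^{-6}s_2^2\delta)$ we set
\[
\tilde M=\mathcal SM,\qquad\tilde D=D_0+\mathcal S(D-D_0).
\]
In particular, $D-\tilde D$ is negligible.

\subsection{Preparing the error}
The building block will use up an exactly known amount of the $dy^2$ component, and a little must be left for the next stage. The total is
\[
\Pi=\lambda^{-24}c_0s_2^2\sum_{j\in\mathcal J}\omega_j^2\delta_j+\lambda^{-6}s_2'^2\delta .
\]
We reach this value with a weak corrugation.

\begin{lemma}\label{l:prepare}
There are $z^1=O(\lambda^{-5};\lambda^2)$ and $W^1=O(1;\lambda^2)$ such that, up to a negligible error,
\[
\tilde D-\Q_{\tilde M}(z^1,W^1)=\diag(H,\Pi),\qquad\text{where }H=\tilde D_{11}+O(\lambda^{-5};\lambda^2).
\]
\end{lemma}

\begin{proof}
Let $n_j=1$ for even $j$ and $n_j=8$ for odd $j$. Set $\nu_j^+=n_j\lambda^2/(hd_j)$ and $\nu_j^-=2\nu_j^+$. For functions $p_\pm$ to be chosen, let
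\[
t_j^\pm=\nu_j^\pm(s_2y\pm s_1x),\qquad z^1=\sum_{j,\pm}\frac{\rho_j\delta^{1/2}p_\pm}{\nu_j^\pm}\sin t_j^\pm .
\]
The frequencies $\nu_j^\pm s_2$ are integers, so $z^1$ is periodic in $y$. The four frequencies belonging to two consecutive layers are distinct, and their ratios are powers of two not exceeding $32$. Consequently $\Q_{\tilde M}(z^1,0)$ is the sum of
\begin{equation}\label{e:mean}
\frac\delta2\sum_\pm p_\pm^2(\pm s_1,s_2)^{\otimes2}+R(p),\qquad R(p)=\frac12\sum_{j,\pm}\Big(\frac{\nabla(\rho_j\delta^{1/2}p_\pm)}{\nu_j^\pm}\Big)^{\otimes2},
\end{equation}
and of oscillating terms $Fe^{it}$. In each of these, $F$ is supported in one layer and $t$ is linear, with normalized gradient $\mathsf n$ satisfying $|\mathsf n|\le C\lambda^2$ and $|\mathsf n_2|\ge\lambda^2/C$. Each layer meets a bounded number of them.

Let $T=\tilde D-\diag(0,\Pi)$. The entries $12$ and $22$ of \eqref{e:mean} agree with those of $T$ if
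\begin{equation}\label{e:fixed}
p_\pm=\Big(\frac{(T-R(p))_{22}}{s_2^2\delta}\pm\frac{(T-R(p))_{12}}{s_1s_2\delta}\Big)^{1/2}.
\end{equation}
If $p=O(\lambda^{-3};\lambda)$, then $R(p)=O(\lambda^{-8};\lambda)$. By \eqref{e:adapted} the radicand is then $\lambda^{-6}+O(\lambda^{-7};\lambda)$, so the right hand side of \eqref{e:fixed} is again $O(\lambda^{-3};\lambda)$. If two such $p$ differ by $O(A;\lambda)$, the values of $R$ differ by $O(\lambda^{-5}A;\lambda)$, and the right hand sides differ by $O(\lambda^{-2}A;\lambda)$. We iterate \eqref{e:fixed} twenty times, starting from $p=0$. This gives $p=O(\lambda^{-3};\lambda)$ for which the two entries agree up to $O(\lambda^{-40};\lambda)$. The entry $11$ of \eqref{e:mean} is $O(\lambda^{-6};\lambda)$.

With this choice each oscillating term has $F=O(\lambda^{-5};\lambda)$. In normalized coordinates define $V$ by
\[
2i\mathsf n_2V_2=-F_{22},\qquad i(\mathsf n_2V_1+\mathsf n_1V_2)=-F_{12}.
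\]
Then
\[
Fe^{it}+2\sym\nabla(Ve^{it})=\diag(F_{11}+2i\mathsf n_1V_1,\,0)\,e^{it}+2(\sym\nabla V)\,e^{it}.
\]
The coefficient of the first term has the size of $F$. The second term has the same form as $Fe^{it}$ and is smaller by a factor $\lambda$. We repeat this forty times and let $W^1$ be the real part of the sum of all the correctors $Ve^{it}$.
\end{proof}

Set $M^1=\tilde M+\nabla^2z^1$. Then $M^1$ and $H$ are $O(1;\lambda^2)$, and $\|M^1\|_0\le2$ for large $\lambda$.

\section{Proof of Proposition \ref{p:stage}: Perturbation}

\subsection{Inserting the building block}
The layers $\Omega_j$ with $j\in\mathcal J$ cover $\Omega$ and have disjoint interiors. On each of them we use the parameters
\[
\kappa=\hat M^1_{22},\qquad q=\chi_j\big(\hat H-\varrho\,\delta/\delta_j\big)^{1/2},\qquad\omega=\omega_j .
\]
By \eqref{e:range} the radicand lies in $[\eta/32,4]$ for large $\lambda$. So the parameters are $O(1;\lambda^2)$ and lie in the allowed range. At each point either $\omega=1$ or $q=0$.

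Let $L=\lambda^{12}$. Denote by $z^\circ,W^\circ,E^\circ$ the functions of Proposition \ref{p:block}, evaluated at these parameters and at the point $(L^2\hat x,L\hat y)$. Define
\[
\hat z^2=L^{-2}z^\circ,\qquad\hat W^2=(L^{-2}W_1^\circ,\ L^{-3}W_2^\circ).
\]
These fields are periodic in $y$ and vanish near $\partial\Omega_j$, so they are smooth on $\Omega$.

We compute $\Q_{M^1}(z^2,W^2)$. The terms in which no derivative falls on the parameters, together with $-2z^2M^1_{22}$, are given by \eqref{e:cell}. A derivative which falls on the parameters costs $\lambda^2$ instead of $L$ or $L^2$. The terms $z^2M^1_{11}$ and $z^2M^1_{12}$ are $O(L^{-2})$. Hence, in normalized components,
\begin{equation}\label{e:inserted}
\Q_{M^1}(z^2,W^2)=\diag\big(q^2-E^\circ,\ \lambda^{-24}c_0\omega_j^2\big)+\begin{pmatrix}O(\lambda^{-10})&O(\lambda^{-22})\\O(\lambda^{-22})&O(\lambda^{-34})\end{pmatrix}.
\end{equation}
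In the same way,
\begin{equation}\label{e:hessian}
\partial_{\hat x}^2\hat z^2=O(\lambda^{24}),\qquad\partial_{\hat x}\partial_{\hat y}\hat z^2=O(\lambda^{12}),\qquad|\partial_{\hat y}^2\hat z^2|\le C_0+O(\lambda^{-10}).
\end{equation}
In all these terms a further derivative $\partial_{\hat x}$ costs at most $C\lambda^{24}$, and a further derivative $\partial_{\hat y}$ costs at most $C\lambda^{12}$. By \eqref{e:newder}, \emph{each new derivative gains a factor $C/\lambda$}. The same is true for $z^1$, $W^1$ and $H$.

Now set $z=z^1+z^2$ and $W=W^1+W^2-z^2\nabla z^1$. By \eqref{e:comp},
\begin{equation}\label{e:total}
\Q_{\tilde M}(z,W)=\Q_{\tilde M}(z^1,W^1)+\Q_{M^1}(z^2,W^2).
\end{equation}
Note that $z$ and $\nabla z$ are $O(1)$, together with their new derivatives.

\subsection{Passing to the surface}
On $\Omega_j$, for any $j\in\Z$, we now use normalized coordinates and omit the hats. Let $u_j=u*\varphi_j$. By the vanishing of the moments,
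\begin{equation}\label{e:moll}
|\nabla^i(u-u_j)|\le Ch_j\lambda^{i-m-2}\qquad\text{for }i\le m+2 .
\end{equation}
For small $s$ the map $u_j$ is an immersion. Let $N_j$ be its unit normal, and let $T_j^1,T_j^2$ be the tangent vectors with $\langle T_j^i,\partial_ku_j\rangle=\delta_{ik}$. Since $|\partial_ku_j|$ is comparable to $\ell_k$ and $h_j/\ell_k\le s$, we have $N_j-N=O_*(s)$. For the same reason $\nabla N_j$ and $h_jT_j^i$ are $O_*(s)$, and so are their derivatives of any fixed order.

We define
\[
u'=u+P,\qquad P=\sum_jP_j,\qquad P_j=\rho_j^2\Big(h_jzN_j+h_j^2\sum_iW_iT_j^i\Big).
\]
On $\Omega_j$ it follows that
\begin{equation}\label{e:P}
\partial_iP=h_j\big(\partial_iz\,N+O_*(s)\big),\qquad\partial_{ik}P=h_j\big(\partial_{ik}z\,N+O_*(s)\big).
\end{equation}
In particular $\|u'-u\|_2\le C(\eta,\lambda,\gamma)$, and $\langle\partial_iP,\partial_kP\rangle=h_j^2(\partial_iz\,\partial_kz+O_*(s))$.

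For the part of the metric which is linear in $P$ we write
\begin{align*}
\langle\partial_iu,\partial_kP_j\rangle&=\partial_k\langle\partial_iu,P_j\rangle-\langle\partial_{ik}u,P_j\rangle\\
&=h_j^2\big(\partial_k(\rho_j^2W_i)-\rho_j^2zM_{ik}+O_*(s)\big)+\partial_k\langle\partial_i(u-u_j),P_j\rangle .
\end{align*}
The last term is negligible by \eqref{e:moll}, because $m=40$. The term $z(M-\tilde M)$ is negligible as well. We sum over $j$ and choose $s_0$ small. Then, up to a negligible error,
\begin{equation}\label{e:transfer}
u'^\sharp e-u^\sharp e=\Q_{\tilde M}(z,W).
\end{equation}

\section{Proof of Proposition \ref{p:stage}: Conclusion}

\subsection{The new error}
Combine \eqref{e:transfer}, \eqref{e:total}, Lemma \ref{l:prepare} and \eqref{e:inserted}. On $\Omega_j$ with $j\in\mathcal J$ we get
\[
D'=\diag\Big((1-\chi^2)H+\chi^2\varrho s_1^2\delta+s_1^2\delta_jE^\circ,\ \ \lambda^{-6}s_2'^2\delta\Big),
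\]
up to a negligible error and to the error matrix in \eqref{e:inserted}. Since $|E^\circ|\le\eta/32$, $\delta_j\le16\delta$ and $\|H-D_{11}\|_0=O(\lambda^{-5})$, the estimate \eqref{e:newerror} holds for large $\lambda$.

When we pass from $S$ to $S'$, the normalized entries $11$, $12$ and $22$ of a metric error are multiplied respectively by
\[
\vartheta^{-2},\qquad(\vartheta C_1)^{-1}\lambda^{13},\qquad C_1^{-2}\lambda^{26}.
\]
So in the scale $S'$ we have
\[
\|D'_{12}\|_m=O(\lambda^{-9}),\qquad\|D'_{22}-\lambda^{-6}s_2'^2\delta\|_m=O(\lambda^{-8}),
\]
and the derivatives of $D_{11}'$ of orders $1,\dots,m$ are $O(\lambda^{-1})$. For large $\lambda$ these imply the required bounds on $D'$.

\subsection{The new second derivatives}
By \eqref{e:P}, in normalized form $\nabla^2u'=\nabla^2u+\nabla^2z\,N+O_*(s)$. When we pass from $S$ to $S'$, the normalized entries $11$, $12$ and $22$ of a Hessian are multiplied respectively by
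\[
\vartheta^{-2}\lambda^{-26},\qquad(\vartheta C_1)^{-1}\lambda^{-13},\qquad C_1^{-2}.
\]
We use \eqref{e:adapted}, \eqref{e:hessian} and $\nabla^2z^1=O(\lambda^{-1};\lambda^2)$. In the scale $S'$, the entries $11$ and $12$ of $\nabla^2u'$ are $O(\lambda^{-1})$. So are the derivatives of orders $1,\dots,m$ of all three entries.

The normalizations of the entry $22$ in neighbouring layers differ by a factor of at most $4$. Hence this entry is bounded on every layer by
\[
C_1^{-2}\big(1+4C_0+O(\lambda^{-1})\big)\le1 .
\]
Thus $u'$ is adapted to $S'$ when $\lambda\ge\lambda_0(\eta)$ and $s_0=s_0(\eta,\lambda,\gamma)$ is small. \qed

\section{Proof of Theorem \ref{t:main}}

\subsection{Parameters}
Choose $\eta\le\frac1{30}$ so small that $\vartheta:=(6\eta)^{1/2}$ satisfies
\begin{equation}\label{e:eta}
C_1^2\vartheta^{1/2}\le\tfrac14 .
\end{equation}
This is possible because $C_1$ does not depend on $\eta$. Next choose an integer $\lambda\ge\lambda_0(\eta)$ such that $C_1\lambda^{-13}\le\vartheta$ and $C_1^4\lambda^{-26(1-\alpha)}\le\frac12$. Finally, define $\beta$ and $\sigma_0$ by
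\[
\lambda^{52\beta}=2,\qquad\sigma_0=\lambda^{-4}.
\]

\subsection{Starting the iteration}
Let $s_1=(2t)^{1/2}$ and $s_2=\lambda^3t^{1/2}$. For $t_0$ small, both are below the number $s_0$ which Proposition \ref{p:stage} associates with $2\gamma$. By \eqref{e:hyp1},
\begin{equation}\label{e:cycle}
\tfrac16s_1^2\delta\le D_{11}\le s_1^2\delta,
\end{equation}
and the bounds of order zero on $D_{12}$ and $D_{22}$ in \eqref{e:adapted} hold. By \eqref{e:hyp2}, all the other quantities in the definition of an adapted map tend to zero with $h$, uniformly in $j$. So $u$ is adapted to $(s_1,s_2,h)$ for every sufficiently small $h$ with $s_2/h\in\N$.

\subsection{One cycle}
Given an adapted map which satisfies \eqref{e:cycle}, we apply Proposition \ref{p:stage} twice.

The first time we use the even layers and $\varrho=4\eta$, and we leave $s_1$ unchanged. By \eqref{e:newerror}, the ratio $D_{11}/(s_1^2\delta)$ then lies in $[3\eta,2]$. It is at most $5\eta$ wherever $\xi$ is within $\frac12$ of an even integer.

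The second time we use the odd layers, $\varrho=2\eta$ and the factor $\vartheta$. The same ratio, still computed with the old $s_1$, then lies in $[\eta,6\eta]$ everywhere. So \eqref{e:cycle} holds again in the new scale, which is
\[
\big(\vartheta s_1,\ C_1^2\lambda^{-26}s_2,\ \lambda^{-52}h\big).
\]

Along the cycles the quotient $s_2/s_1$ does not increase, so it stays below $\lambda^3$. Let $P$ be the total change of the map in a cycle which starts from the scale $(s_1,s_2,h)$. Undoing the normalization, we obtain
\begin{gather*}
|P|\le Ch\,\delta^{1/2}d,\qquad|\nabla P|\le Cs_1\delta^{1/2},\qquad|\partial_yP|\le Cs_2\delta^{1/2},\\
|\nabla^2P|\le C\frac{s_1^2}h\frac{\delta^{1/2}}d,\qquad|\nabla\partial_yP|\le C\frac{s_1s_2}h\frac{\delta^{1/2}}d,\qquad|\partial_y^2P|\le C\frac{s_2^2}h\frac{\delta^{1/2}}d,
\end{gather*}
where $C=C(\alpha,\gamma)$. The same bounds hold for the change after the first half of the cycle.

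\subsection{Conclusion}
The sum of the bounds for $|\nabla P|$ over all cycles is at most $\bar C(t\delta)^{1/2}$. For $t_0$ small, all the induced metrics therefore stay between $(2\gamma)^{-1}\Id$ and $2\gamma\,\Id$, and the iteration can be continued indefinitely. The maps converge in $C^1$ to a map $v$, which is isometric because the errors tend to zero. It satisfies \eqref{e:con1} if the initial $h$ is small.

Interpolating between the bounds above, we find
\[
[\nabla P]^*_\beta\le Cs_1\Big(\frac{s_1}h\Big)^\beta,\qquad[\partial_yP]^*_{\frac12+\beta}\le Cs_2\Big(\frac{s_1}h\Big)^{\frac12+\beta},\qquad[\partial_yP]^*_{\alpha,y}\le Cs_2\Big(\frac{s_2}h\Big)^\alpha .
\]
From one cycle to the next, the three right hand sides are multiplied respectively by
\[
\vartheta^{1+\beta}\lambda^{52\beta},\qquad C_1^2\vartheta^{\frac12+\beta}\lambda^{52\beta},\qquad C_1^{2+2\alpha}\lambda^{-26(1-\alpha)} .
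\]
By \eqref{e:eta} and the choice of $\lambda$ and $\beta$, each of these numbers is at most $\frac12$. The three series converge, and \eqref{e:con2} follows. \qed

\end{document}
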